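\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}}
\newcommand{\KH}{\mathcal{H}}
\newcommand{\Zhat}{\widehat{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wind}{wind}

\title{Flow loops on the curtain of a knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park proved that the count of Morse flow loops in the complement of a braid-homogeneous knot equals its BPS $q$-series. We give a direct proof. The vertical curtain hanging from the knot is a knot holder for a Morse flow, and for this flow the two series agree state by state, by the $q$-binomial theorem.
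\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Alexander polynomial of a knot counts closed paths in two ways. One can count periodic orbits of a flow in the knot complement \cite{Franks, HutchingsLee}. One can also count closed walks on a knot diagram, where the walker may drop from the upper strand to the lower one at a crossing \cite{LinWang}.

Each count has a $q$-deformation. The walks lead to the $R$-matrix state sum for the colored Jones polynomials \cite{LinWang, GaroufalidisLoebl}. For closures of homogeneous braids they lead further to Park's inverted state sum \cite{Park_inverted}, which defines the BPS $q$-series $\Zhat_{S^3\setminus K}$ predicted by Gukov and Manolescu \cite{GukovManolescu}. The periodic orbits lead, for fibered knots, to a series $\Phi_{S^3\setminus K}$ in which $q$ records linking numbers. Park introduced it in \cite{Park_flow}, building on \cite{EGGKPS, CEL}.

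Park conjectured that the two series agree, and proved this for braid-homogeneous knots. His proof passes through a third object, the Melvin--Morton--Rozansky expansion. He identifies a state sum on a knot holder with the Lawrence representations and reaches that expansion by theorems of Kohno and Ito. He then treats negative crossings by an inversion lemma, which rests on Rozansky's differential operators and the Foata--Zeilberger formula.

In this paper we choose a different flow, whose periodic orbits are the walks on the diagram. The two series can then be compared directly from their definitions, and none of those tools is needed.

\subsection*{Summary of main results}

A braid word on $n\ge2$ strands is \emph{homogeneous} if, for each $h=2,\dots,n$, the generator $\sigma_{h-1}$ occurs $c_h\geq1$ times, always with the same exponent $\epsilon_h=\pm1$. Put
\[
g=\frac12\sum_{h=2}^n(c_h-1),\qquad \lambda=\sum_{h:\,\epsilon_h=-1}(c_h-1).
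\]
These are the genus and the Hopf invariant of the closure. We reprove the main theorem of \cite{Park_flow}, including its normalization.

\begin{mainthm}[Park]\label{thm:main}
If the knot $K$ is the closure of a homogeneous braid, then
\[
\Zhat_{S^3\setminus K}(x,q)=(-1)^{1+\lambda}\,q^{g-\lambda}\,x^{g-\frac12}\;\Phi_{S^3\setminus K}(x,q).
\]
\end{mainthm}

It follows from a finer statement.

\begin{mainthm}\label{thm:states}
There is a Morse flow on $S^3\setminus K$ whose only elliptic loop is a meridian, contributing the factor $1-x$. Each hyperbolic multi-loop of this flow determines a state of the inverted state sum. The weight of every state is $(-1)^\lambda q^{g-\lambda}x^g$ times the weighted count of the multi-loops which determine it.
\end{mainthm}

Several ideas in the proof are borrowed. Knot holders are due to Birman and Williams \cite{BirmanWilliams}. Counting their orbits by $q$-multinomial coefficients is Park's method \cite[Sec.~3.4]{Park_flow}, and reversing the segments that carry negative states comes from his ``highway diagrams'' \cite{Park_inverted}. The curtain is the classical $2$-complex dual to the Wirtinger presentation, and the flow on it resembles a combinatorial vector field of Forman \cite{Forman}. Assembling a flow from an attractor, a repeller and a thickened knot holder is standard for Smale flows \cite{Franks, Sullivan}. We find the fibration by the cross-section method of Schwartzman and Fried \cite{Schwartzman, Fried}.

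\subsection*{Organization of the paper}
Section~\ref{sec:series} defines the two series. Section~\ref{sec:curtain} constructs the flow, and Section~\ref{sec:count} counts its loops. Section~\ref{sec:R} matches the count with the $R$-matrix. The statement of Theorem~\ref{thm:main} presupposes that $\Phi_{S^3\setminus K}$ does not depend on the flow; Park's argument for this is recalled in Appendix~\ref{sec:invariance}.

\subsection*{Future directions}
We do not address Park's conjecture for other fibered knots. Since our construction does not start from a fiber surface, it may adapt to the ``nice'' diagrams of \cite{OSSS, PassaroSanMartin}, which are conjectured to detect fiberedness.

\section{The two series}\label{sec:series}

\subsection{The flow loop count}\label{subsec:Phi}

We follow \cite[Sec.~2]{Park_flow}. Let $K$ be a fibered knot with exterior $X$. A \emph{Morse flow} is a vector field $v$ on $S^3\setminus K$ such that
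\begin{itemize}
\item $d\pi(v)>0$ for some fibration $\pi:S^3\setminus K\to S^1$ by Seifert surfaces;
\item $K$ is a sink: $v$ points out of $X$ along $\partial X$, and orbits leaving $X$ tend to $K$;
\item all periodic orbits are nondegenerate.
\end{itemize}
Such a $v$ is the gradient of $\pi$ for any metric with $v\perp\ker d\pi$ and $|v|^2=d\pi(v)$.

A periodic orbit of saddle type is \emph{positive} or \emph{negative hyperbolic} according to the sign of its eigenvalues. Any other is \emph{elliptic}. A \emph{multi-loop} $\gamma$ is a finite set of primitive periodic orbits with positive multiplicities, equal to $1$ on elliptic orbits. We view it as a link, replacing a hyperbolic orbit of multiplicity $d$ by $d$ parallel strands in its unstable annulus or M\"obius band, as in \cite[Secs.~2.4 and 3.3]{Park_flow}. Let $\mathrm e(\gamma)$ and $\mathrm{nh}(\gamma)$ count the elliptic and negative hyperbolic orbits with multiplicity, and put $\deg\gamma=\lk(\gamma,K)$.

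Let $P=TX/\mathbb Rv\cong\ker d\pi$, oriented so that $(v,P)$ is positive. Choose a generic section $\xi$ of $P$ which, near $K$, points along the fibers toward $K$. In the local model $\pi=\theta+r$, $v=\partial_r$, where $\theta$ is the meridional angle and $r$ increases toward $K$, this direction is $\partial_r-\partial_\theta\equiv-\partial_\theta$. Thus, identifying $P|_{\partial X}$ with $T\partial X$, we may take $\xi$ tangent to the meridians on $\partial X$. The oriented zero locus $\ell$ of $\xi$ is the \emph{framing line}. Write $\gamma^\xi$ for the push-off of $\gamma$ along $\xi$.

\begin{defn}\label{defn:Phi}
The \emph{flow loop count} is the sum over all multi-loops
\[
\Phi_{S^3\setminus K}=\sum_\gamma(-1)^{\mathrm e(\gamma)+\mathrm{nh}(\gamma)}q^{Q(\gamma)}x^{\deg\gamma},
\qquad Q(\gamma)=\lk(\gamma,\gamma^\xi)-\lk(\gamma,\ell).
\]
\end{defn}

The next lemma lets us compute $Q$ without locating $\ell$. Let $L\subset P$ be a line field over a submanifold $U\subset X$. For a $1$-cycle $\delta$ in $U\setminus\ell$, let $\wind_\delta(L,\xi)\in\frac12\mathbb Z$ be the number of turns of $L$ relative to $\xi$ along $\delta$, and define the \emph{twist}
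\[
\tau(\delta)=\wind_\delta(L,\xi)+\lk(\delta,\ell).
\]

\begin{lem}\label{lem:framing}
The twist is a homomorphism $H_1(U)\to\frac12\mathbb Z$. For a multi-loop $\gamma\subset U$,
\[
Q(\gamma)=\tfrac12\lk(\gamma,\gamma^L)-\tau(\gamma),
\]
where $\gamma^L$ is the push-off of $\gamma$ in both directions of $L$.
\end{lem}
\begin{proof}
If $\delta$ bounds a $2$-chain $S$ in $U$, then $\lk(\delta,\ell)$ is the signed number of zeros of $\xi$ on $S$. Since $L$ extends over $S$, this is the number of turns of $\xi$ relative to $L$ along $\delta$. Hence $\tau(\delta)=0$. The formula for $Q$ is the change of framing $\frac12\lk(\gamma,\gamma^L)=\lk(\gamma,\gamma^\xi)+\wind_\gamma(L,\xi)$.
\end{proof}

\subsection{The BPS $q$-series}\label{subsec:Z}

Draw the homogeneous braid running north, with \emph{positions} $1,\dots,n$ numbered from west to east. \emph{Column} $h$ consists of the crossings between positions $h-1$ and $h$. Close positions $2,\dots,n$ by arcs on the east, and leave position $1$ open. The edges of the resulting diagram are its \emph{segments}.

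We name the four arms of a crossing SW, SE, NE, NW. At a positive crossing, SW--NE is the upper strand. Put $\epsilon_1=1$. The crossings of column $h$ are \emph{parallel} if $\epsilon_{h-1}=\epsilon_h$, and \emph{antiparallel} otherwise.

We use the symmetric quantum integers $[m]=(q^{m/2}-q^{-m/2})/(q^{1/2}-q^{-1/2})$. For $m\in\mathbb Z$ and $k\ge0$, put
\[
\qbin mk=\frac{[m][m-1]\cdots[m-k+1]}{[k]!},\qquad\text{so that}\qquad \qbin{-1-m}{k}=(-1)^k\qbin{m+k}{k}.
\]
If $k\le m<0$, the symbol is defined by replacing $k$ with $m-k$. For all other $k<0$ it is zero. Trinomial coefficients are the usual quotients of factorials, and vanish if a lower entry is negative. With $(y;q)_m=(y;q)_\infty/(q^my;q)_\infty$, the $q$-binomial theorem reads
\begin{equation}\label{eq:qbinomial}
(y;q)_m=\sum_{k\geq0}\qbin mk\bigl(-q^{\frac{m-1}2}y\bigr)^k\qquad(m\in\mathbb Z).
\end{equation}

A \emph{state} assigns an integer to each segment. In position $h$ the integers are nonnegative if $\epsilon_h=1$ and negative if $\epsilon_h=-1$. The two open ends get $0$. At each crossing, the values $i,j,i',j'$ on the arms SW, SE, NW, NE satisfy $i+j=i'+j'$. A positive crossing has weight
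\begin{equation}\label{eq:R}
R_{i,j}^{i',j'}(x,q)=(qx)^{\frac{j+j'+1}2}\,q^{\frac{j'(j+i')}2}\qbin{i}{j'}(q^{j+1}x;q)_{i-j'},
\end{equation}
and a negative crossing has weight $R_{j,i}^{j',i'}(x^{-1},q^{-1})$. Both are expanded at $x=0$. A closing arc with value $i$ has weight $(qx)^{-1/2}q^{-i}$. The weight $w(\sigma)$ of a state $\sigma$ is $(-1)^s$ times the product of these weights, where $s$ is the number of negative columns plus the number of negative parallel crossings.

\begin{defn}\label{defn:Z}
The \emph{BPS $q$-series} is $\Zhat_{S^3\setminus K}=(x^{\frac12}-x^{-\frac12})\sum_\sigma w(\sigma)$.
\end{defn}

This is the definition in \cite[Def.~1 and Thm.~1]{Park_inverted}, written with symmetric binomial coefficients. As in \cite{Park_flow}, the state sum is taken in $x$ instead of $x^{-1}$.

\section{The curtain as a knot holder}\label{sec:curtain}

\subsection{The branched surface}\label{subsec:surface}

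\emph{Direct} the segments in position $h$ along $K$ if $\epsilon_h=1$, and against $K$ if $\epsilon_h=-1$. Each crossing then has one incoming and one outgoing arm on its west side, and likewise on its east side. The north--south reflection turns a negative crossing, with its directions, into a positive crossing of the same kind. Our constructions commute with this reflection, so we draw only positive crossings.

Put the diagram in the \emph{floor} $\{z=0\}\subset\mathbb R^3$, with its crossings at right angles. Lift it to an arc above the floor whose two ends descend vertically to the floor. The exterior $X$ of $K$ is the ball $\{z\geq0\}\cup\{\infty\}$ minus an open tube around this arc. The \emph{curtain} is the set of points of $X$ lying vertically below the arc.

At a crossing, the tube of the lower strand makes a \emph{hole} in the curtain of the upper strand. Four sheets of the curtain, one for each arm, meet along a vertical \emph{seam} running from the hole to the floor. Over each segment choose one more vertical interval of the curtain, at a place where $K$ heads north. These intervals and the seams are the \emph{gates}. We now make two changes.
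\begin{enumerate}
\item Remove the part of the curtain south of the gate on the first open segment. We call the removed part the \emph{window}.
\item At each crossing, flatten the underside of the lower tube over a small disc $\Delta$ in the floor. Over $\Delta$, take the two sheets adjacent to the outgoing west sheet, and bend them away from it by a quarter turn. Three sheets now merge tangentially into the outgoing west sheet (Figure~\ref{fig:crossing}, top).
\end{enumerate}
The result is a branched surface $\KH\subset X$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=1.1]
\begin{scope}
\node at (0,1.75){parallel};
\draw[dotted] (0,0) circle (0.85);
\draw[thick] (1,-1)--(-1,1);
\draw[thick] (-1,-1)--(-.6,-.6) .. controls (-.4,-.4) and (.45,-.45) .. (0,0);
\draw[thick] (1,1)--(.6,.6) .. controls (.4,.4) and (.45,-.45) .. (0,0);
\draw[thick,->] (-1,-1)--(-.72,-.72);
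\draw[thick,->] (1,-1)--(.72,-.72);
\draw[thick,->] (-.72,.72)--(-1.03,1.03);
\draw[thick,->] (.72,.72)--(1.03,1.03);
\fill (0,0) circle (.05);
\node[left] at (-1,-1){$a$}; \node[right] at (1,-1){$b$};
\node[left] at (-1,1){$a'$}; \node[right] at (1,1){$b'$};
\end{scope}
\begin{scope}[shift={(6,0)}]
\node at (0,1.75){antiparallel};
\draw[dotted] (0,0) circle (0.85);
\draw[thick] (1,1)--(-1,-1);
\draw[thick] (1,-1)--(.6,-.6) .. controls (.4,-.4) and (.45,.45) .. (0,0);
\draw[thick] (-1,1)--(-.6,.6) .. controls (-.4,.4) and (.45,.45) .. (0,0);
\draw[thick,->] (-.72,-.72)--(-1.03,-1.03);
\draw[thick,->] (1,-1)--(.72,-.72);
\draw[thick,->] (-1,1)--(-.72,.72);
\draw[thick,->] (.72,.72)--(1.03,1.03);
\fill (0,0) circle (.05);
\node[left] at (-1,-1){$a'$}; \node[right] at (1,-1){$b$};
\node[left] at (-1,1){$a$}; \node[right] at (1,1){$b'$};
\end{scope}
\begin{scope}[shift={(0,-4.2)}]
\draw (-2,0) rectangle (2,2.5);
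\draw[fill=black!15] (0,1.2) circle (.3);
\draw[line width=2pt] (-2,0)--(-2,2.5) (2,0)--(2,2.5) (0,0)--(0,.9);
\draw[blue,thick,->] (-2,2.15)--(2,2.15);
\draw[blue,thick,->] (-2,1.75)--(0,1.75) .. controls (1,1.75) and (1,.6) .. (0,.6);
\draw[blue,thick,->] (-2,.3)--(0,.3);
\node[below] at (1.5,2.15){$b'$}; \node at (1,1.1){$k$};
\node[above] at (-1.1,.3){$a-p$};
\node[below] at (-2,0){\small SW}; \node[below] at (2,0){\small NE};
\node[below] at (0,0){\small seam};
\end{scope}
\begin{scope}[shift={(6,-4.2)}]
\draw (-2,0) rectangle (2,2.5);
\draw[fill=black!15] (0,1.2) circle (.3);
\draw[line width=2pt] (-2,0)--(-2,2.5) (2,0)--(2,2.5) (0,0)--(0,.9);
\draw[blue,thick,->] (0,.2)--(-2,.2);
\draw[blue,thick,->] (0,.45) .. controls (-1.4,.45) and (-1.4,2.15) .. (0,2.15)--(2,2.15);
\draw[blue,thick,->] (0,.72) .. controls (-.8,.72) and (-.8,1.75) .. (0,1.75) .. controls (1,1.75) and (1,.55) .. (0,.55);
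\node[below] at (1.5,2.15){$b'$}; \node at (1,1.1){$k$};
\node[above] at (-1.55,.2){$a'$};
\node[below] at (-2,0){\small SW}; \node[below] at (2,0){\small NE};
\node[below] at (0,0){\small seam};
\end{scope}
\end{tikzpicture}
\caption{A positive crossing. Top: the sheets below the hole, seen from above, with $\Delta$ dotted. Bottom: the piece under the upper strand, seen from the side, with the hole shaded and the gates in bold. The labels count strands, and $p=b'+k$.}
\label{fig:crossing}
\end{figure}

The gates cut $\KH$ into discs, which we call \emph{pieces}. A segment gate is to be crossed in the direction of its segment, and a seam toward the outgoing west sheet. With these directions, every piece has exactly one \emph{entrance} gate, and its other gates are \emph{exits}. Indeed, there are three kinds of pieces.
\begin{itemize}
\item A piece along an arm of a lower strand has two gates. It leads away from the seam if the arm is the outgoing west arm. Otherwise the arm is incoming, and the piece leads to the seam.
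\item The piece along an upper strand has four gates: two segment gates and the two sides of the seam. Both eastern gates are exits, and exactly one western gate is an entrance (Figure~\ref{fig:crossing}, bottom).
\item The piece at the northern open end has an entrance and no exit.
\end{itemize}

A link in $\KH$ is \emph{carried} if it meets each piece in arcs from the entrance to the exits. For a carried link $\gamma$ and a crossing $c$, let $p_c$ be the number of arcs passing above the hole. They all pass from west to east. Let $\rho_c$ be the rim of the hole, oriented from west to east along its top; it is a positive meridian of $K$. The \emph{shadow} $\bar\gamma$ is the $1$-cycle in the floor graph $\KH\cap\{z=0\}$ which runs along each directed segment as often as $\gamma$ crosses its gate.

\begin{lem}\label{lem:homology}
For a carried link $\gamma$, we have $[\gamma]=[\bar\gamma]+\sum_cp_c[\rho_c]$ in $H_1(\KH)$. Its degree is $\sum_cp_c$, which is positive unless $\gamma$ is empty.
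\end{lem}
\begin{proof}
Slide the ends of each arc down their gates to the floor. An arc that does not pass above a hole is then homotopic, in its piece, to a path in the floor. One that does is homotopic to such a path with a detour up the seam, around the rim and back down. This proves the first claim. All cycles of the floor graph lie in a disc $B$ in the floor that misses the tube, so $\lk(\bar\gamma,K)=0$. This gives the degree.

Suppose a component never passes above a hole. It then leaves every crossing on the west side, so its position never increases and must be a constant $h$. Position $1$ is not closed, so $h\geq2$. But then the component reaches a crossing of column $h$ and moves to position $h-1$, a contradiction.
\end{proof}

\subsection{The flow}\label{subsec:flow}

Parametrize every gate by $[0,1]$. Identify each piece with a convex polygon whose base is the entrance, whose base angles are acute, and whose gates are affinely parametrized sides. Let it flow perpendicularly away from the base. This defines a semiflow on $\KH$. In each piece it stretches disjoint proper subintervals of the entrance affinely onto the exits, and all other orbits leave through $\partial X$.

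Thicken each piece in the normal direction by a coordinate $y\in[-1,1]$, and add $-y\,\partial_y$ to its vector field. At a seam, attach the three incoming thickened sheets along disjoint subintervals of the $y$-interval of the outgoing sheet. After smoothing along the gates, we get a vector field $v$ on a regular neighborhood $N$ of $\KH$. It points out of $X$ along $N\cap\partial X$, and into $N$ along the rest of $\partial N$. Let $L$ be the line field on $N$ spanned by $\partial_y$.

The return maps expand the gates and contract the $y$-intervals. So every periodic orbit in $N$ is hyperbolic, with stable direction $L$. By the contraction principle, exactly one lies over each periodic orbit of the semiflow. Sliding along the $y$-intervals moves any multi-loop in $N$ to a carried link, and turns multiple covers into parallel strands in $\KH$.

It remains to fill in $V=\overline{X\setminus N}$. A point that is not on or below the arc remains so when moved upward. Hence $X$, cut open along the whole curtain, is a ball. Opening the window adds a $1$-handle, so $V$ is a solid torus. Let $A\subset V$ be a thin horizontal annulus around the first vertical end of the tube, with one boundary circle on $\partial X$. Call the other circle $\mu$, and orient it as a positive meridian of $K$.

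Since $A$ crosses the window once, we may round corners and identify $V$ with $S^1\times D^2$ so that $\mu$ is the core and $A$ is $S^1$ times a radius. Let $\phi$ be the coordinate on $S^1$ and $t$ the radial coordinate. Extend $v$ over $V$ so that $dt(v)>0$ off the core, and $v=\partial_\phi+t\,\partial_t$ near $A$. The only periodic orbit in $V$ is the repelling orbit $\mu$. Finally, write $S^3\setminus K=X\cup(\partial X\times[0,\infty))$, and put $v=\partial_r$ on the collar.

\begin{prop}\label{prop:Morse}
The vector field $v$ is a Morse flow.
\end{prop}
\begin{proof}
Only the fibration is missing. Let $\omega$ be a closed $1$-form on $X$ whose periods are the linking numbers with $K$. We claim that there are constants $\kappa,C>0$ such that $\int\omega\geq\kappa T-C$ on every orbit segment in $X$ of duration $T$.

Such a segment consists of a part in $V$ followed by a part in $N$, so we may treat these separately. The first part stays near $\mu$ for all but a bounded time. The second meets gates at bounded time intervals, so it follows a path in the finite graph with a vertex for each gate and an edge for each entrance--exit pair of a piece. This path splits into simple cycles and a remainder of bounded length. Each cycle has degree at least $1$ by Lemma~\ref{lem:homology}. The claim follows.

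The backward flow $\varphi_{-t}$ maps $X$ into itself. For large $T$, the closed form
\[
\omega_T=\frac1T\int_0^T\varphi_{-t}^*\,\omega\;dt
\]
therefore satisfies $\omega_T(v)>0$. It is cohomologous to $\omega$, so $\omega_T=d\pi$ for a map $\pi:X\to\mathbb R/\mathbb Z$. Near $\partial X$ we have $\pi=\theta+f$, with $f$ real-valued and $\partial_rf>0$. Extend $f$ over the collar so that $\partial_rf>0$ and $f-r$ is a large constant for $r\geq1$. Then $\pi$ is a submersion on $X\cup\{r\leq1\}$ and on its boundary, hence a fibration by Ehresmann's theorem. For $r\ge1$ it is the local model of Section~\ref{subsec:Phi}.
\end{proof}

\begin{lem}\label{lem:mu}
The orbit $\mu$ contributes the factor $1-x$ to $\Phi_{S^3\setminus K}$.
\end{lem}
\begin{proof}
It is elliptic of degree $1$. It bounds a disc in $S^3\setminus N$, so it links no other orbit. To see that $Q(\mu)=0$, apply Lemma~\ref{lem:framing} to the line field $TA/\mathbb Rv$ on $A$. The push-offs of $\mu$ are coplanar with $\mu$ and do not link it. The twist can be computed on the meridian $A\cap\partial X$. There the line field is spanned by $\xi$, and this meridian does not link $\ell$. So the twist is zero.
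\end{proof}

\section{A state sum on the curtain}\label{sec:count}

\subsection{Multi-loops and labelings}

The following lemma is a form of the Gessel--Reutenauer bijection \cite{GesselReutenauer}. Carried links are considered up to isotopy through carried links.

\begin{lem}\label{lem:bijection}
Every carried link comes from exactly one multi-loop in $N$.
\end{lem}
\begin{proof}
Each point $u$ at which the link meets a gate has a periodic itinerary, the sequence of exits that it takes. The semiflow stretches subintervals onto entire exits, so it has exactly one periodic point $f(u)$ with this itinerary. If two points of a gate have different itineraries, their order is determined by following them to the first piece where they take different exits. The rule is the same for the link and for the semiflow. Thus $f$ is weakly monotone on each gate.

Following the link injects each fiber of $f$ into the next, so the fibers along a periodic orbit all have the same size $d$. By monotonicity they form $d$ adjacent parallel strands along that orbit. These numbers $d$ are the required multiplicities, and no others are possible.
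\end{proof}

A \emph{labeling} assigns a nonnegative integer to each segment, with $0$ on the two open ends, so that $a+b=a'+b'$ at each crossing. Here $a,a'$ are the labels of the incoming and outgoing west arms, and $b,b'$ those of the incoming and outgoing east arms. Write $m_h$ for the label of the closing arc in position $h$.

A carried link gives a labeling by counting strands at the segment gates. At each crossing, let $k$ be the number of arcs that pass above the hole and then end on the seam. Thus $p=b'+k$ arcs pass above the hole. The numbers of strands reaching the seam along the three incoming sheets are
\begin{equation}\label{eq:sheets}
(a-p,\,b,\,k)\ \text{ if parallel},\qquad (a,\,b,\,k)\ \text{ if antiparallel}.
\end{equation}
Disjoint arcs in a piece are determined by how many go to each exit. So a carried link amounts to a labeling together with two choices at each crossing: an integer $k\geq0$ for which the numbers \eqref{eq:sheets} are nonnegative, and a shuffle of the three families of strands by height along the seam.

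\subsection{Twist and linking}

We compute the two terms of Lemma~\ref{lem:framing} for the normal line field $L$ on $N$.

\begin{lem}\label{lem:twist}
For a carried link, $-\tau(\gamma)$ is the sum of $-\sum_{h\ge2}\epsilon_hm_h$ and one term for each crossing. A positive crossing gives $\frac12(b'+p)$ if it is parallel, and $\frac12b$ if it is antiparallel. A negative crossing gives the opposite.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:homology}, it suffices to evaluate $\tau$ on the shadow and the rims. They lie in $\partial X$ and bound outside the interior of $X$, so they do not link $\ell$. Seen from above, $P=T\partial X$ is oriented clockwise on the floor, and counterclockwise on the underside of the tube.

On the disc $B$, the field $\xi$ is homotopic to a constant. Hence $-\tau(\bar\gamma)$ is the counterclockwise rotation of the normal line along the shadow. A closing arc makes one clockwise turn in the direction of $K$, which gives $-\epsilon_hm_h$. At a positive crossing, follow each arm from its north--south part to the seam. Before bending, the line turns by $-1,1,-1,1$ eighths of a turn on SW, SE, NE, NW. Bending changes two of these numbers by $\pm2$:
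\[
\begin{array}{ll|cccc}
&&\mathrm{SW}&\mathrm{SE}&\mathrm{NE}&\mathrm{NW}\\ \hline
\text{parallel}&\text{eighths of a turn}&1&1&-3&1\\
&\text{inward multiplicity of }\bar\gamma&a&b&-b'&-a'\\ \hline
\text{antiparallel}&\text{eighths of a turn}&-1&3&-1&-1\\
&\text{inward multiplicity of }\bar\gamma&-a'&b&-b'&a
\end{array}
\]
The multiplicities sum to zero, so the total rotation is $\frac12b'$ in the first case and $\frac12b$ in the second.

An unbent rim is a meridian, along which the normal line does not turn relative to $\xi$. The bending occurs on the underside of the tube, where the rim runs in along NE and out along SW. By the table, $\tau(\rho_c)=(-3-1)/8=-\frac12$ in the parallel case, and $\tau(\rho_c)=0$ in the antiparallel case. Adding $-p\,\tau(\rho_c)$ gives the stated terms. Reflection reverses all rotations.
\end{proof}

\begin{lem}\label{lem:linking}
Fix a labeling and the integers $k$. The sum of $q^{\frac12\lk(\gamma,\gamma^L)}$ over all shuffles is a product over the crossings. A positive crossing gives
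\[
\qbin{a'}{a-p,\,b,\,k}q^{\frac{p(b+a')}2}\ \text{ if parallel},\qquad
\qbin{a+b+k}{a,\,b,\,k}q^{\frac{p(b-a)}2}\ \text{ if antiparallel}.
\]
A negative crossing gives the same with $q$ replaced by $q^{-1}$.
\end{lem}
\begin{proof}
The linking number counts, with signs, the passages of $\gamma^L$ beneath $\gamma$. The curtain is vertical, so these occur only over the discs $\Delta$. There we take the strands to be horizontal, at distinct heights. A passage counts $+1$ if it goes from the right of the upper strand to its left.

Fix an upper strand. Give a point of $\partial\Delta$ the value $\frac12$, $-\frac12$ or $0$ according as it lies to the left of, to the right of, or directly below that strand. A lower strand, averaged over its two push-offs, contributes the value at its end minus the value at its start.

The $p$ strands above the hole run from SW to NE, with NW on their left and SE on their right. Among the strands through the seam, $b$ start at SE. In the parallel case $a'$ of them end at NW, and in the antiparallel case $a$ of them start there. This gives the powers of $q$. Two strands above the hole contribute nothing.

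Two strands through the seam end on the same sheet. They contribute $0$ if they also start on the same sheet. Otherwise they contribute $\frac12$ if the lower one starts on the right, and $-\frac12$ if it starts on the left. So a shuffle of families of sizes $n_1,n_2,n_3$ contributes its number of inversions minus $\frac12(n_1n_2+n_1n_3+n_2n_3)$. By MacMahon's inversion formula \cite[Prop.~1.7.1]{Stanley}, the sum over shuffles is the symmetric trinomial coefficient. Reflection reverses the sign of every passage.
\end{proof}

\subsection{The state sum}

For a positive crossing with labels $a,b,a',b'$, and with $p=b'+k$, define
\begin{equation}\label{eq:W}
W=\begin{cases}
\displaystyle\sum_{k\geq0}\qbin{a'}{a-p,\,b,\,k}\bigl(-q^{\frac12}\bigr)^{b'+p}\,q^{\frac{p(b+a')}2}\,x^p&\text{if parallel},\\[16pt]
\displaystyle\sum_{k\geq0}\qbin{a+b+k}{a,\,b,\,k}\bigl(-q^{\frac12}\bigr)^{b}\,q^{\frac{p(b-a)}2}\,x^p&\text{if antiparallel}.
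\end{cases}
\end{equation}
For a negative crossing, replace $q$ by $q^{-1}$.

\begin{prop}\label{prop:count}
In Definition~\ref{defn:Phi}, the multi-loops in $N$ with a given labeling contribute
\begin{equation}\label{eq:count}
\prod_{h=2}^nq^{-\epsilon_hm_h}\prod_cW_c .
\end{equation}
The series $\Phi_{S^3\setminus K}$ is $1-x$ times the sum of \eqref{eq:count} over all labelings.
\end{prop}
\begin{proof}
An orbit in $N$ is negative hyperbolic exactly when $L$ is non-orientable along it, that is, when $2\tau$ is odd. By Lemma~\ref{lem:framing}, a multi-loop $\gamma$ in $N$ therefore contributes
\[
\bigl(-q^{\frac12}\bigr)^{-2\tau(\gamma)}\,q^{\frac12\lk(\gamma,\gamma^L)}\,x^{\deg\gamma}.
\]
By Lemma~\ref{lem:bijection} we may sum over carried links instead. The three factors are given by Lemmas~\ref{lem:twist}, \ref{lem:linking} and \ref{lem:homology}. The last statement follows from Lemma~\ref{lem:mu}.
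\end{proof}

\begin{eg}[Trefoil knot]
For $\sigma_1^3$, the labelings that contribute are determined by $m=m_2$. The three crossings have weights $1$, $(qx;q)_m$ and $(qx)^m$. Hence
\[
\Phi_{S^3\setminus \mathbf 3_1}=(1-x)\sum_{m\geq0}x^m(qx;q)_m=1-qx^2-q^2x^3+q^5x^5+\cdots.
\]
\end{eg}

\begin{eg}[Figure-eight knot]
For $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, they are determined by $m=m_2$ and $r=m_3$. We get
\begin{align*}
\Phi_{S^3\setminus \mathbf 4_1}&=(1-x)\sum_{m,r,k,l\geq0}\qbin{r+k}{k}\qbin{m+r+l}{m,\,r,\,l}q^{-\frac{r(r+k)+(r+l)(r-m)}2}x^{m+2r+k+l}\\
&=1+2x+(q^{-1}+3+q)x^2+(2q^{-2}+2q^{-1}+5+2q+2q^2)x^3+\cdots.
\end{align*}
Both expansions agree with those computed from other flows in \cite[Sec.~3.4]{Park_flow}.
\end{eg}

\section{The $R$-matrix from flow loops}\label{sec:R}

Put $\bar i=-1-i$. Replacing each negative value $i$ of a state by $\bar i$ gives a bijection between states and labelings. We compare their weights one crossing at a time.

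\begin{lem}\label{lem:R}
The weight of a crossing of sign $\epsilon$ in the inverted state sum is
\[
\pm\,(q^\epsilon x)^{\frac12}\;u^{b-b'}\,\frac{[a]!\,[b]!}{[a']!\,[b']!}\;W,
\]
where $u=(q^\epsilon x)^{1/2}$ if the crossing is parallel and $u=-x^{1/2}$ otherwise. The sign is minus exactly for negative antiparallel crossings.
\end{lem}
\begin{proof}
\textbf{Step 1: Positive crossings.}
Here $j=b$ and $j'=b'$. Expanding the last factor of \eqref{eq:R} by \eqref{eq:qbinomial}, and writing $p=b'+k$, we get
\[
R_{i,b}^{i',b'}=(qx)^{\frac{1+b-b'}2}\sum_{k\geq0}\qbin{i}{b'}\qbin{i-b'}{k}\bigl(-q^{\frac12}\bigr)^{b'+p}\,q^{\frac{p(b+i')}2}\,x^p .
\]
In the parallel case $i=a$ and $i'=a'$. The product of the two binomial coefficients is
\[
\qbin{a}{a-p,\,b',\,k}=\frac{[a]!\,[b]!}{[a']!\,[b']!}\qbin{a'}{a-p,\,b,\,k},
\]
which gives the claim. In the antiparallel case $i=-1-a'$ and $i'=-1-a$. The product is now
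\[
(-1)^p\qbin{a'+p}{a',\,b',\,k}=(-1)^p\,\frac{[a]!\,[b]!}{[a']!\,[b']!}\qbin{a+b+k}{a,\,b,\,k}.
\]
The remaining signs and powers of $q$ in the summand combine to $(-q^{1/2})^{b'}q^{p(b-a)/2}$. This differs from \eqref{eq:W} by $(-q^{1/2})^{b'-b}$, which changes $u$ from $(qx)^{1/2}$ to $-x^{1/2}$.

\textbf{Step 2: Negative crossings.}
The positive crossing of the same kind and with the same labels has values $\bar i',\bar j',\bar i,\bar j$ on SW, SE, NW, NE. By Step 1 it suffices to show that
\begin{equation}\label{eq:mirror}
R_{j,i}^{j',i'}(x^{-1},q^{-1})=\pm R_{\bar i',\bar j'}^{\bar i,\bar j}(x,q^{-1}).
\end{equation}
Put $M=j-i'=j'-i$. Reversing the order of the factors gives
\[
(q^{-i-1}x^{-1};q^{-1})_M=\bigl(-q^{\frac{i+j'+1}2}x\bigr)^{-M}(q^{j'}x;q^{-1})_M .
\]
So by \eqref{eq:R}, the two $R$-matrix entries in \eqref{eq:mirror} are
\[
x^{-\frac{j+j'+1}2}\,q^{-\frac{1+i+j+j(i+j')}2}\,(q^{j'}x;q^{-1})_M
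\quad\text{times}\quad(-1)^M\qbin j{i'}\quad\text{and}\quad\qbin{\bar i'}{\bar j},
\]
respectively. In the parallel case $(j,i',M)=(-1-b',\,-1-a,\,a-b')$, and both of the last two factors equal $\qbin a{b'}$. In the antiparallel case $(j,i',M)=(-1-b',\,a',\,-1-a'-b')$, and they are $(-1)^{1+b'}$ and $(-1)^{b'}$ times $\qbin{a'+b'}{b'}$. This proves \eqref{eq:mirror} with the stated sign.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:states}]
Fix a state $\sigma$ and multiply the weights of Lemma~\ref{lem:R} over all crossings.

The factorials cancel, because the open ends have label $0$ and every other segment is incoming once and outgoing once. The powers of $u$ cancel too. Indeed, $u$ is constant on a column, and the sum of $b-b'$ over column $h$ is the net flux of the labeling from the positions $\geq h$ to the positions $<h$. This flux is zero because the labeling is a cycle.

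The closing arc in position $h$ has weight $(q^{\epsilon_h}x)^{-1/2}q^{-\epsilon_hm_h}$. So the monomials that do not appear in \eqref{eq:count} multiply to
\[
\prod_{h=2}^n(q^{\epsilon_h}x)^{\frac{c_h-1}2}=q^{g-\lambda}x^g .
\]
Finally, $(-1)^s$ and the signs in Lemma~\ref{lem:R} together give one minus sign for each negative column and one for each negative crossing. Their product is $(-1)^\lambda$. Therefore
\[
w(\sigma)=(-1)^\lambda q^{g-\lambda}x^g\prod_{h=2}^nq^{-\epsilon_hm_h}\prod_cW_c .
\]
With Propositions~\ref{prop:Morse} and \ref{prop:count}, this is Theorem~\ref{thm:states}. Summing over the states gives
\[
\Zhat_{S^3\setminus K}=(x^{\frac12}-x^{-\frac12})\,(-1)^\lambda q^{g-\lambda}x^g\,\frac{\Phi_{S^3\setminus K}}{1-x}=(-1)^{1+\lambda}q^{g-\lambda}x^{g-\frac12}\,\Phi_{S^3\setminus K},
\]
which is Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Independence of the flow}\label{sec:invariance}

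For completeness we recall why Definition~\ref{defn:Phi} gives a knot invariant. The argument is Park's \cite[Sec.~2.4]{Park_flow}.

The fibration is unique up to isotopy, and the transversality conditions on $v$ are convex. So any two choices of $(v,\xi)$ are joined by a generic path. Fix a bound on the degree. By Brunovsk\'y's theorem on generic one-parameter families of surface diffeomorphisms \cite{Brunovsky}, the periodic orbits within that bound move by isotopy, keeping their types, except at finitely many times. At each such time one orbit undergoes a saddle-node or a period-doubling bifurcation.

During an isotopy $Q$ is constant: when a strand crosses $\ell$, its two terms jump by the same amount, as in Lemma~\ref{lem:framing}.

At a bifurcation, the orbits involved lie in a center manifold $S$, which is an annulus or a M\"obius band. Along each hyperbolic one, $S$ is tangent to the stable or the unstable direction, and these two directions give isotopic parallel strands. Hence a multi-loop made of these orbits and winding $d$ times around $S$ is isotopic to $d$ parallel strands in $S$. Its contributions to $Q$ and to the degree, including its linking with all other orbits, depend only on $d$. The signed numbers of such multi-loops before and after the bifurcation are the coefficients of $t^d$ on the two sides of one of the identities
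\[
1=\frac{1-t}{1-t},\qquad \frac1{1+t}=\frac{1-t}{1-t^2},\qquad 1-t=\frac{1-t^2}{1+t}.
\]
They agree, so $\Phi_{S^3\setminus K}$ does not change.

\end{document}
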